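\documentclass[aps]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}[1]{[\![#1]\!]}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Gravitons, the Scale Anomaly and Quantum Singularities in Ho\v rava-Lifshitz Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitelli and Saa found that the closed Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) universe of Ho\v rava-Lifshitz (HL) gravity can have a unique quantum evolution, with no boundary condition at $a=0$. We carry this result from one degree of freedom to a field theory. All tensor modes are included at quadratic order, and their back-reaction on the quantum scale factor is treated exactly. Any finite set of modes destroys the uniqueness. The complete renormalized set removes the need for a boundary condition if and only if the coefficient of its scale anomaly, an explicit function of the couplings, is positive. In that case, with dust or a gas of massive particles as the clock, the Hamiltonian is essentially self-adjoint for every cosmological constant. Moreover, in every state the expectation value of the scale factor has a positive lower bound valid for all times.
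\end{abstract}

\maketitle

\section{Introduction}

HL gravity \cite{horava} improves the ultraviolet behavior of General Relativity (GR) by means of terms with up to six spatial derivatives. In a closed FLRW universe these terms add a potential $-g_s/a^2$ to the Wheeler-DeWitt equation \cite{svw,bz}. Pitelli and Saa \cite{ps} used radiation as a clock and showed that, for vanishing cosmological constant and kinetic coupling $\lambda>1/3$, the Hamiltonian is essentially self-adjoint when
\begin{equation}
-mg_s\geq 3/8,\qquad m=6(3\lambda-1).
\label{PS}
\end{equation}
The initial state then fixes the evolution. They also exhibited wave packets for which the expectation value of $a$ never vanishes.

It is natural to ask whether this survives when the universe contains gravitational waves. Matsui, Mukohyama and Naruko \cite{mmn}, and then Martens, Matsui and Mukohyama \cite{mmm}, constructed solutions with one tensor mode that vanish at $a=0$. Mondal and Mukohyama \cite{mm} did so for small Bianchi IX anisotropies. These works deal with particular solutions for finitely many modes, and not with the uniqueness of a unitary evolution. They do reveal a difficulty: the indicial equation of \cite{mmm} shows that each quantum adds an attractive term proportional to $1/a^2$. No fixed $g_s$ can compensate for arbitrarily many quanta. In GR, the similar attraction due to a scalar field is known to force a choice of self-adjoint extension \cite{gt,gm}.

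We show that the full tower of modes can overcome this attraction. Its renormalized vacuum energy replaces $g_s$ by $g_s+\beta\ln a$, and for $\beta>0$ the logarithm eventually dominates any given number of quanta. The logarithm is the anomaly of Lifshitz scaling \cite{amt}. Its presence in the effective action on a static three-sphere was pointed out by Barvinsky, Kurov and Sibiryakov \cite{bks}, and the idea that an anomaly may change the big bang goes back at least to \cite{fhh}. Our contribution is to prove that the sign of $\beta$ decides whether a boundary condition is needed. This does not follow from one-dimensional criteria, because the Hamiltonian is unbounded above and below and pair creation couples infinitely many channels. We use positive commutator estimates, in the spirit of the work of Vasy \cite{vasy} and Nakamura and Taira \cite{nt} on wave operators. We know of no earlier result of this kind for a Wheeler-DeWitt equation with infinitely many back-reacting gravitons.

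Sections II and III review the notion of quantum singularity and the classical model. Section IV defines the quantum model. The main results are stated in Section V and proved in Sections V and VI. Section VII discusses their scope.

\section{Quantum Singularities}

Let $H$ be a symmetric Hamiltonian, defined at first on wave functions supported away from $a=0$ and $a=\infty$. Following Horowitz and Marolf \cite{hm}, as adapted in \cite{ps}, the universe is nonsingular in a first sense if $H$ is essentially self-adjoint. Our operators commute with a complex conjugation. Hence their deficiency indices $\dim\ker(H^*\mp i)$ are equal, self-adjoint extensions exist, and the extension is unique exactly when $\ker(H^*-z)=0$ for one nonreal $z$ \cite{rs}. An equivalent condition is the vanishing of the boundary form
\begin{equation}
\mathfrak b(\psi_1,\psi_2)=\langle\psi_1,H^*\psi_2\rangle_\cH-\langle H^*\psi_1,\psi_2\rangle_\cH
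\end{equation}
on $D(H^*)$. We say that \emph{no boundary condition is needed at $a=0$} if $\mathfrak b$ vanishes on those elements of $D(H^*)$ that are zero for large $a$. With one degree of freedom this is Weyl's limit point case at the origin.

The second sense concerns the expectation value $\langle a\rangle_t$ at time $t$. Its positivity at each $t$ follows from unitarity alone. We will ask for the stronger property $\inf_t\langle a\rangle_t>0$.

\section{Tensor Modes in HL Gravity}

We take the projectable action of \cite{svw,ps}. In units where $\hbar=c=1$ and $16\pi G=2\pi^2$, it reads
\begin{equation}
\begin{aligned}
S&=\frac1{2\pi^2}\int dt\,d^3{\bf x}\,\mathcal N\sqrt h\,\big(\mathcal K_{ij}\mathcal K^{ij}-\lambda\mathcal K^2-V\big),\\
V&=2\Lambda-\mathcal R+g_2\mathcal R^2+g_3\mathcal R_{ij}\mathcal R^{ij}+g_4\mathcal R^3+g_5\mathcal R\,\mathcal R_{ij}\mathcal R^{ij}\\
&\quad+g_6\mathcal R^i_j\mathcal R^j_k\mathcal R^k_i+g_7\mathcal R\nabla^2\mathcal R+g_8\nabla_i\mathcal R_{jk}\nabla^i\mathcal R^{jk}.
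\end{aligned}
\end{equation}
Throughout, $\lambda>1/3$. We set $g_r=12(3g_2+g_3)$, $g_s=24(9g_4+3g_5+g_6)$ and $x=\ln a$. A prime on a function of $x$ denotes $d/dx$.

Let $h_{ij}=a^2(e^\gamma)_{ij}$, with $\gamma$ transverse and traceless on the unit sphere. As in \cite{hh}, expand $\gamma=\sqrt2\sum_jq_jY_j$ in real tensor harmonics of unit mean square. The level $n\geq3$ contains $2(n^2-4)$ modes $j$. On them, the operator $-\nabla^2+2$ of the unit sphere has the eigenvalue $s=n^2-1$.

Let $E_{ij}$ be the traceless Ricci tensor. Up to total derivatives and terms of third order in $\gamma$,
\[
V=V_0(\mathcal R)+\big[g_3+(g_5+g_6)\mathcal R\big]E_{ij}E^{ij}+g_8\nabla_iE_{jk}\nabla^iE^{jk},\qquad
V_0=2\Lambda-\mathcal R+\frac{g_r}{36}\mathcal R^2+\frac{g_s}{216}\mathcal R^3 .
\]
For one harmonic, $E^i_j=s\gamma^i_j/2a^2$ to first order. The scalar curvature $6/a^2$ has no first variation, and its second order part has the same mean as $-s\gamma_{ij}\gamma^{ij}/4a^2$. The quadratic Lagrangian is therefore
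\begin{equation}
\frac{a^3}{2\mathcal N}\Big(-m\dot x^2+\sum_j\dot q_j^2\Big)-\frac{\mathcal N}{a^3}\Big(W(a^2)+\frac12\sum_j\omega_j^2q_j^2\Big),
\end{equation}
where $W=2\Lambda a^6-6a^4+g_ra^2+g_s$. At level $n$ the frequency is given by
\begin{equation}
\omega_n^2=s\,(a^4+X_na^2+Z_n),\qquad X_n=g_3s-\frac{g_r}3,\qquad Z_n=g_8(s^2+\kappa_1s+\kappa_2),
\label{omega}
\end{equation}
with $\kappa_1=6(g_5+g_6)/g_8-2$ and $\kappa_2=-g_s/2g_8$. We always assume
\begin{equation}
g_8>0,\qquad X_n\geq0,\qquad Z_n>0\qquad(n\geq3),
\label{stable}
\end{equation}
which makes every mode stable at every radius.

Under (\ref{stable}), $\omega_n$ is comparable to $n(a^2+n^2)$. The function $\eta_j=\omega_j'/\omega_j$ and its derivatives are polynomials without constant term in $sa^4/\omega_n^2$ and $sX_na^2/\omega_n^2$. Hence
\begin{equation}
0\leq\eta_j\leq2,\qquad|\eta_j^{(k)}|\leq C_k\vartheta_j,\qquad\vartheta_j=\frac{a^2}{a^2+n^2},\qquad\sum_j\vartheta_j^2\leq Ca^4 .
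\label{eta}
\end{equation}

\section{Quantum Cosmology with Gravitons}

\subsection{The clock}

A perfect fluid in Schutz's formalism \cite{schutz} supplies a canonical pair $(T,p_T)$. The Hamiltonian constraint becomes
\begin{equation}
-\frac{p_x^2}{2m}+W+\frac12\sum_j(p_j^2+\omega_j^2q_j^2)+\rho\,p_T=0,
\end{equation}
where $p_T\rho/a^3$ is the energy of the fluid. We consider
\begin{equation}
\rho=a^2\sqrt{a_0^2+a^2},\quad a_0\geq0\quad\text{(massive clock)},\qquad\qquad\rho=a^2\quad\text{(radiation clock)}.
\end{equation}
The first choice describes particles whose momentum per unit rest mass is $a_0/a$. For $a_0>0$ they behave as radiation near the big bang, and for $a_0=0$ they are dust. The second choice is that of \cite{ps}.

\subsection{The vacuum energy}

The zero-point term $\sum_n(n^2-4)\omega_n$ diverges. By (\ref{omega}), its summand is $n^5$ times a function of $(n^{-2},a^2n^{-2})$ that is analytic at the origin. Thus
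\begin{equation}
(n^2-4)\omega_n=\sum_{k=0}^3\beta_k(a^2)\,n^{5-2k}+\Delta_n(a),
\end{equation}
where $\beta_k$ is a polynomial of degree at most $k$. For $n\geq C(1+a)$ we have $\Delta_n=O((1+a^8)n^{-3})$, and each $x$-derivative of $\Delta_n$ is $O((a^2+a^8)n^{-3})$.

A local regulator acts on the physical momentum $n/a$. We therefore insert $\Theta(n/a\Lambda_c)$, with $\Theta$ smooth, compactly supported and equal to one near zero. By the Euler-Maclaurin formula, $\sum_nn^{5-2k}\Theta(n/a\Lambda_c)$ equals a constant plus $o(1)$, plus a multiple of $(a\Lambda_c)^{6-2k}$ if $k\leq2$, or plus $\ln(a\Lambda_c)$ if $k=3$. All divergences are thus cubic polynomials in $a^2$, and they renormalize the four coefficients of $W$. What remains is
\begin{equation}
\mathcal E=\beta_3(a^2)\ln a+\sum_{n\geq3}\Delta_n(a).
\end{equation}
From now on $W$ is an \emph{arbitrary} real polynomial of degree at most three, so no result depends on the finite counterterms.

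The anomaly coefficient is $\beta=\beta_3(0)$. To compute it, write $\omega_n(0)=\sqrt{g_8}\,s^{3/2}(1+c_1/s+c_2/s^2+c_3/s^3+\dots)$, where $c_1=\kappa_1/2$, $c_2=\kappa_2/2-\kappa_1^2/8$ and $c_3=-c_1c_2$, and multiply by $n^2-4=s-3$. The coefficients of $1/n$ in $s^{5/2}$, $s^{3/2}$, $s^{1/2}$ and $s^{-1/2}$ are $-5/16$, $3/8$, $-1/2$ and $1$. This gives
\begin{equation}
\beta=\frac{\sqrt{g_8}}{16}\Big[(\kappa_1-1)(\kappa_1^2+8\kappa_1+23)-4\kappa_2(\kappa_1+7)\Big].
\label{beta}
\end{equation}
Detailed balance makes the six-derivative potential the square of the Cotton tensor. Then $\kappa_1=1$, $\kappa_2=0$ and $\beta=0$. On the other hand, $\beta>0$ holds on a nonempty open set of couplings obeying (\ref{stable}). For example, when $g_s=0$ it amounts to $2(g_5+g_6)>g_8$.

Put $U=\frac14-2m(W+\mathcal E)$ and $\nu=2m\beta$, and write $\langle x\rangle=(1+x^2)^{1/2}$. For some constant $U_0$ and all $k\geq0$,
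\begin{equation}
U=U_0-\nu x+U_1,\quad|U_1^{(k)}|\leq C_k\langle x\rangle a^2\quad(x\leq0),\qquad\qquad|U^{(k)}|\leq C_ka^6\quad(x\geq0).
\label{U}
\end{equation}
The first bound is immediate from those on $\Delta_n$. For the second, split the sum at $n=Ca$. The tail is $O(a^6)$. Each of the other terms is $-\beta_3/n+O(a^5)$, and $\ln a-\sum_{3\leq n\leq Ca}1/n$ is bounded. The same splitting applies to the differentiated series.

\subsection{The Hamiltonian}

Expand the wave function in the eigenfunctions of the oscillators at the given $a$. Its coefficients lie in the Fock space $\cF$, with annihilation operators $b_j$ and number operators $N_j$. The eigenfunctions depend on $x$ through the dilations $q_j\to\omega_j^{1/2}q_j$, so $\partial_x$ acts on the coefficients as $\partial_x+B$, where
\begin{equation}
B=\frac14\sum_j\eta_jG_j,\qquad G_j=b_j^2-b_j^{*2}.
\end{equation}
By (\ref{eta}), $\|B^{(k)}u\|\leq C_ka^2\|(1+\sum_jN_j)u\|$. In particular $B$, $B'$ and $B^2$ are defined on the span $\cF_0$ of the occupation number basis. The convergence of $\sum_j\vartheta_j^2$ is Shale's condition \cite{shale}, which lets a single Fock space serve for all $a$. Here it is a consequence of Lifshitz scaling. Its failure in GR is discussed in \cite{st}.

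With $t=-T$, the Wheeler-DeWitt equation is $i\partial_t\psi=H\psi$, where
\begin{equation}
H=\frac{P}{2m\rho},\qquad P=-(\partial_x+B)^2+U-\Omega,\qquad\Omega(x)=2m\sum_j\omega_jN_j .
\label{H}
\end{equation}
The operator $H$ is symmetric in $\cH=L^2(\mathbb R,\rho\,dx;\cF)$ on the algebraic tensor product $\cD=C_0^\infty(\mathbb R)\otimes\cF_0$. It commutes with conjugation in the occupation number basis. The term $1/4$ in $U$ reproduces the factor ordering of \cite{ps}, whose wave function is $a^{1/2}\psi$. We write $K_0=\Omega(-\infty)$. This operator is nonnegative and unbounded, and has compact resolvent.

\section{Main Results}

\begin{theorem}\label{main}
Assume $\lambda>1/3$ and (\ref{stable}), and let $\beta$ be given by (\ref{beta}).
\begin{itemize}
\item[i)] If $\beta>0$, then $H$ is essentially self-adjoint on $\cD$ for every massive clock.
\item[ii)] If $\beta>0$, no boundary condition is needed at $a=0$ for the radiation clock either.
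\item[iii)] If $\beta\leq0$, then for all these clocks a boundary condition is needed at $a=0$, and both deficiency indices are infinite. The same holds, whatever the sign of $\beta$, if only a finite nonempty set of modes is kept.
\end{itemize}
\end{theorem}

\begin{theorem}\label{moments}
Under the same assumptions let $\beta>0$, take any of the clocks, and let $\hat H$ be a self-adjoint extension of $H$. For $0<\alpha<2$, or $0<\alpha<3$ in the case of dust, every normalized initial state $\psi\in D(\hat H)$ satisfies
\begin{equation}
\sup_{t\in\mathbb R}\,\langle a^{-\alpha}\rangle_t\leq C_\alpha\big(1+\|\hat H\psi\|_\cH^2\big).
\label{mom}
\end{equation}
Every normalized initial state in $\cH$ satisfies $\inf_{t\in\mathbb R}\langle a\rangle_t>0$.
\end{theorem}

Part ii) is stated locally because the radiation clock can reach $a=\infty$ in finite time. This happens already without gravitons. For $\Lambda>0$ the potential behaves as $-2\Lambda a^4$, which is in the limit circle case at infinity \cite{rs}. The remark in \cite{ps} that their analysis extends to $\Lambda\neq0$ thus applies, for $\Lambda>0$, only to the endpoint $a=0$.

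We prove iii) and ii) now. Part i) and Theorem \ref{moments} are proved in Section VI.

\emph{Proof of iii).} Here $\nu\leq0$. Let $e$ be one of the infinitely many basis vectors with $K_0e=ke$ and $k\geq U_0+1$. Then $q=k-U_0+\nu x\geq1$ for $x\leq0$. Choose a solution of $y''=-qy$ with $\im(\bar yy')=1$. The quantity $|y|^2+|y'|^2/q$ is nondecreasing for $x\leq0$, so there $y=O(1)$ and $y'=O(\langle x\rangle^{1/2})$.

Put $\psi_e=\zeta ye$, with $\zeta$ smooth, equal to one for $x\leq-1$ and zero for $x\geq0$. The vectors $Be$, $B'e$, $B^2e$ and $(\Omega-K_0)e$ are $O(a^2)$. By (\ref{U}), $\|P\psi_e\|=O(\langle x\rangle a^2)$. Since $a^3\leq\rho\leq Ca^2$ for $x\leq0$, both $\psi_e$ and $\rho^{-1}P\psi_e$ lie in $\cH$. Hence $\psi_e\in D(H^*)$, and Green's formula gives $\mathfrak b(\psi_e,\psi_{\tilde e})=(i/m)\delta_{e\tilde e}$. The $\psi_e$ are thus linearly independent modulo $D(\overline H)$, and the two equal deficiency indices are infinite. With finitely many modes the zero-point sum is smooth in $a^2$, so $\nu=0$ and the same proof applies. \eop

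\emph{Proof that i) implies ii).} For functions that vanish at large $a$, membership in $D(H^*)$ is the same for $\rho=a^2$ and for $\rho=a^2\sqrt{1+a^2}$. The form $\mathfrak b$ is also the same, because $\rho$ cancels from it. \eop

Part i) also controls the removal of the cutoff. Define $H_{\Lambda_c}$ on $\cD$ by inserting $\Theta(n/a\Lambda_c)$ in $B$ and in the zero-point sum, and subtracting the counterterms. The proof of iii) shows that $H_{\Lambda_c}$ has infinite deficiency indices. Let $\hat H_{\Lambda_c}$ be \emph{any} self-adjoint extension. For $\phi\in\cD$ and nonreal $z$,
\[
\big[(\hat H_{\Lambda_c}-z)^{-1}-(\overline H-z)^{-1}\big](H-z)\phi=(\hat H_{\Lambda_c}-z)^{-1}(H-H_{\Lambda_c})\phi\longrightarrow0
\]
as $\Lambda_c\to\infty$. For $\beta>0$ and a massive clock the vectors $(H-z)\phi$ are dense. The resolvents, and hence the unitary groups, then converge strongly. Whatever boundary conditions are chosen at finite cutoff, the limit is the same.

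\section{Uniqueness of the Evolution}

The proof has three ingredients. A change of frame makes the coefficients of $P$ differentiable on fixed domains. A weighted estimate then shows that the anomaly keeps wave functions small near $a=0$. Finally, we construct regions of phase space that exhaust it and from which the outgoing probability flux tends to zero.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $\cF$, and $(\cdot,\cdot)$ and $\|\cdot\|_2$ for those of $L^2(\mathbb R,dx;\cF)$. Products are antilinear in the first entry. The $L^2$ norm over an interval $I$ is $\|\cdot\|_I$. We set $\xi=-i\partial_x$ and $\cV=D(K_0^{1/2})$, with dual $\cV^*$. For $\psi\in D(H^*)$, $P\psi$ means $2m\rho H^*\psi$.

By (\ref{eta}), $\eta_j\leq\min(2,C_0a^2)$ for some $C_0\geq1$. Take $M=10C_0$. Considering separately $Ma^2\geq20$ and $Ma^2<20$, we find
\begin{equation}
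\eta_j\leq\frac{21}{10}\,\epsilon,\qquad\epsilon(x)=\frac{Ma^2}{1+Ma^2}.
\label{eps}
\end{equation}

\subsection{A change of frame}

In general $[B,\Omega]$ is not bounded by $\Omega$, because of pair creation in empty modes. We therefore transform away all of $B$ except these transitions.

\begin{lemma}\label{frame}
There is a strongly continuous family of unitaries $S(x)$ on $\cF$ such that, after $\psi$ is replaced by $S^{-1}\psi$,
\begin{equation}
P=(\xi+A)^2-K+U .
\label{P}
\end{equation}
For $\psi\in D(H^*)$ one has $(P\phi,\psi)=(\phi,P\psi)$ for all $\phi\in C_0^\infty(\mathbb R;D(K_0))$. The operator $K(x)\geq0$ is self-adjoint on $D(K_0)$, tends to $K_0$ as $x\to-\infty$, and satisfies, for $k\geq1$,
\begin{equation}
\pm K'\leq\tfrac{21}4\epsilon K,\qquad\pm K^{(k)}\leq C_k\epsilon K,\qquad\|K^{(k)}u\|\leq C_k\epsilon\|Ku\| .
\label{K}
\end{equation}
The operator $A(x)$ is symmetric. For $k,l\geq0$, $\delta>0$ and $x_1\in\mathbb R$,
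\begin{align}
\|A^{(k)}u\|&\leq\epsilon\big[\delta\langle u,Ku\rangle^{1/2}+C_{k,\delta}(1+a^3)\|u\|\big]&&(x\in\mathbb R),\label{A}\\
\|A^{(k)}A^{(l)}u\|&\leq\epsilon\big[\delta\|Ku\|+C_{k,l,\delta,x_1}\|u\|\big]&&(x\leq x_1).\label{AA}
\end{align}
\end{lemma}

\emph{Proof.} For one mode let $\Pi=1-|0\rangle\langle0|$ and $\hat G=\Pi G\Pi$. Then $G-\hat G=\sqrt2(|0\rangle\langle2|-|2\rangle\langle0|)$ is bounded on every $D(N^k)$. So $e^{r\hat G}$, like the dilation $e^{rG}$, is a unitary group that preserves these spaces. It fixes $|0\rangle$, and hence
\[
S=\bigotimes_je^{-r_j\hat G_j},\qquad r_j=\frac14\ln\frac{\omega_j(a)}{\omega_j(0)},
\]
is a well defined unitary. It preserves the space $\cF_1$ of vectors that involve finitely many modes and decrease rapidly in the occupation numbers. Since $r_j'=\eta_j/4$, we obtain (\ref{P}) with
\[
iA=\frac14\sum_j\eta_je^{r_j\hat G_j}(G_j-\hat G_j)e^{-r_j\hat G_j},\qquad K=\sum_jK_{[j]},\qquad K_{[j]}=2m\omega_je^{r_j\hat G_j}N_je^{-r_j\hat G_j}.
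\]

We have $[\hat G,N]=2\Pi(b^2+b^{*2})\Pi$ and $\pm(b^2+b^{*2})\leq2N+1$. Thus $\pm[\hat G,N]\leq4N+2\Pi\leq6N$, and $\pm K_{[j]}'\leq\frac52\eta_jK_{[j]}$. With (\ref{eps}) this is the first bound in (\ref{K}).

Each repeated commutator of $\hat G$ with $N$ differs from a quadratic polynomial in $b,b^*$ by finitely many matrix elements, and annihilates $|0\rangle$. It is therefore bounded in norm by a multiple of $N$. Hence $(K_{[j]}^{(k)})^2\leq C_k^2\epsilon^2K_{[j]}^2$, which implies $\pm K_{[j]}^{(k)}\leq C_k\epsilon K_{[j]}$. Operators with $i\neq j$ act on different tensor factors, so also $K_{[i]}^{(k)}K_{[j]}^{(k)}\leq C_k^2\epsilon^2K_{[i]}K_{[j]}$. Summation proves (\ref{K}) on $\cF_1$, which is a core for every $K(x)$. By Gronwall's inequality the graph norms of $K(x)$ and $K_0$ are equivalent, uniformly for $x\leq x_1$, and so are the form norms.

Next, $A^{(k)}=\sum_j(\tau_j+\tau_j^*)$. Here $\tau_j=|0\rangle\langle w_j|$ acts on the mode $j$, with $w_j\perp|0\rangle$ and $\|w_j\|\leq C_k\vartheta_j$. Different modes commute, so for any set $J$ of modes
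\begin{equation}
\Big\|\sum_J\tau_ju\Big\|\leq C\sum_J\vartheta_j\|\Pi_ju\|,\qquad
\Big\|\sum_J\tau_j^*u\Big\|^2\leq\Big\|\sum_J\tau_ju\Big\|^2+C\sum_J\vartheta_j^2\|u\|^2 .
\label{tau}
\end{equation}
For $J=\{n>n_0(1+a)\}$, with $n_0\geq1$, we have
\[
\sum_J\frac{\vartheta_j^2}{\omega_j}\leq\frac{C\epsilon^2}{n_0^4},\qquad\sum_J\vartheta_j^2\leq C\epsilon^2(1+a^3),\qquad\sum_{j\notin J}\vartheta_j\leq Cn_0\epsilon(1+a^3).
\]
Since $2m\sum_j\omega_j\Pi_j\leq K$, the Cauchy-Schwarz inequality gives (\ref{A}) for large $n_0$.

The operator $\mathcal M=\sum_j\Pi_j$ commutes with $K$, obeys $\mathcal M\leq CK$, and is changed by one unit by $\tau_j$ and $\tau_j^*$. By (\ref{tau}), the part of $A^{(k)}$ with $n>n_0$ is bounded by $Ca^2n_0^{-1/2}(\mathcal M+1)^{1/2}$. The remaining part has norm at most $Cn_0a^2$. This gives (\ref{AA}).

Finally, let $\phi\in\cD$. Then $S\phi$ involves finitely many modes and decreases rapidly in the occupation numbers, together with its $x$-derivatives. It is thus the limit, in the graph norm of (\ref{H}), of its truncations, which lie in $\cD$. So $(P\phi,\psi)=(\phi,P\psi)$ holds in the new frame for $\phi\in\cD$. By (\ref{K})--(\ref{AA}) it extends to $C_0^\infty(\mathbb R;D(K_0))$. \eop

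We stay in this frame and put $L=K-A^2$, so that $P=\xi^2+\xi A+A\xi-L+U$.

\subsection{Bounds near the singularity}

Below, $I$ is an interval of bounded length with center $x_I$, and $\zeta_I\in C_0^\infty(I)$ is a real cutoff with uniformly bounded derivatives. Given $\sigma\geq1$, let $\cV_I$ be the space $\cV$ with squared norm $\|u\|^2+\sigma^{-2}\langle u,K(x_I)u\rangle$.

\begin{lemma}\label{ell}
Let $\psi\in D(H^*)$. If $1+a^6+|x|\leq C\sigma^2$ on $I$, then
\begin{equation}
\|\langle\xi/\sigma\rangle^{-2}\zeta_I\psi\|_{L^2(\mathbb R;\cV_I)}\leq C\big(\|\psi\|_I+\sigma^{-2}\|P\psi\|_I\big).
\label{ell1}
\end{equation}
If $x_I\leq2$, then
\begin{equation}
\|\zeta_I\psi\|_{H^{-1}(\mathbb R;\cV)}\leq C\langle x_I\rangle\big(\|\psi\|_I+\|P\psi\|_I\big).
\label{ell2}
\end{equation}
The constants do not depend on $x_I$ or $\sigma$.
\end{lemma}

\emph{Proof.} By (\ref{AA}) and the Kato-Rellich theorem, $L$ is self-adjoint on $D(K_0)$. By (\ref{A}), $L+\kappa\geq\frac12K+\sigma^2$ on $I$ when $\kappa$ is a large fixed multiple of $\sigma^2$. For smooth $\cF$-valued $g$, the function $\phi=(L+\kappa)^{-1}\zeta_Ig$ is an allowed test function, and
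\begin{equation}
(g,\zeta_I\psi)=\big((\xi^2+\xi A+A\xi+U+\kappa)\phi,\psi\big)-(\phi,P\psi).
\label{dual}
\end{equation}
The maps $\sigma^2(L+\kappa)^{-1}:\cV_I^*\to\cV_I$ and $\sigma^{-1}A:\cV_I\to\cF$ are uniformly bounded, with all their derivatives. So (\ref{dual}) is bounded by $\|\langle\xi/\sigma\rangle^2g\|_{L^2(\cV_I^*)}$ times the right side of (\ref{ell1}). Duality gives (\ref{ell1}).

For $x_I\leq2$, take for $\kappa$ a large constant. Then $(L+\kappa)^{-1}(1+K_0)$ is also uniformly bounded with its derivatives. Hence (\ref{dual}) is bounded by the right side of (\ref{ell2}) times
\[
\|\langle\xi\rangle^2(1+K_0)^{-1}g\|_2+\|\langle\xi\rangle(1+K_0)^{-1/2}g\|_2 .
\]
On the joint spectral subspace $K_0\geq\xi^2$ this is at most $2\|g\|_{H^1(\cV^*)}$. On its complement, $|(g,\zeta_I\psi)|\leq C\|g\|_2\|\psi\|_I\leq C\|g\|_{H^1(\cV^*)}\|\psi\|_I$. This proves (\ref{ell2}). \eop

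In particular, (\ref{P}) can be applied to $\psi$ as a distribution and paired with smooth $\cV$-valued functions. The next lemma is a Carleman type estimate, in which the sign of the anomaly is essential.

\begin{lemma}\label{carl}
Let $\beta>0$ and $0<\delta<1$. For $\psi\in D(H^*)$, with $\mathsf N=\|\psi\|_\cH+\|H^*\psi\|_\cH$,
\begin{equation}
\int_{-\infty}^0a^{2\delta}\|\psi\|^2dx\leq C_\delta\mathsf N^2 .
\end{equation}
\end{lemma}

\emph{Proof.} Given a large $r$, choose a smooth $\varphi$ with $\varphi=\delta x$ for $x\geq-r$, $\varphi'=2$ near $-\infty$, $\delta\leq\varphi'\leq2$ and $|\varphi''|\leq1/r$. Then $\varphi\leq\delta x$. Let $\zeta$ be smooth, with $\zeta=1$ for $x\leq0$ and $\zeta=0$ for $x\geq1$, and put $u=e^\varphi\zeta\psi$. Constants will not depend on $r$.

Both $a^{3/2}\psi$ and $P\psi$ are square integrable near $-\infty$. By (\ref{ell2}), $\langle x\rangle^ku$ lies in $L^2(\cF)\cap H^{-1}(\cV)$ for all $k$. Moreover
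\begin{equation}
\big[P-\varphi'^2+i(\xi\varphi'+\varphi'\xi)+2i\varphi'A\big]u=e^\varphi\big(\zeta P\psi+[P,\zeta]\psi\big),
\label{conj}
\end{equation}
and the right side has norm at most $C\mathsf N$ in $H^{-1}(\cF)$, again by (\ref{ell2}).

Pair (\ref{conj}) with $\mu(\xi)u$, where
\[
\mu(\xi)=\frac{\xi}{\xi^2+\xi_0^2},\qquad\xi_0^2=\frac\nu{4\delta}>0,
\]
and take the imaginary part. A symmetric term $Y$ contributes $(u,[\mu,Y]u)/2i$. To justify this, first multiply $\mu$ by a smooth cutoff at large $|\xi|$. The resulting symbols are uniformly of order $-1$, so the commutator bounds below allow the cutoff to be removed.

The term $\xi^2-K_0+U_0$ contributes zero, $-\nu x$ contributes $\frac\nu2(u,(\partial_\xi\mu)u)$, and $-\varphi'^2$ contributes $O(1/r)\|u\|_2^2$. Let $w=(\xi^2+\xi_0^2)^{-1}u$, so that $u=\xi_0^2w-w''$ and $\xi\mu u=-w''$. Up to errors $O(1/r)\|u\|_2^2$, the term $i(\xi\varphi'+\varphi'\xi)$ contributes $2\re(-w'',\varphi'u)$, which after an integration by parts becomes
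\[
2\int\varphi'\big(\|w''\|^2+\xi_0^2\|w'\|^2\big)dx\geq2\delta\,(u,\xi\mu u).
\]
The two main contributions have a positive sum, since
\[
2\delta\,\xi\mu+\frac\nu2\partial_\xi\mu=2\delta\,\frac{\xi^4+\xi_0^4}{(\xi^2+\xi_0^2)^2}\geq\delta .
\]

There remain $K_0-L$, $\xi A+A\xi$, $U_1$ and $2i\varphi'A$. We may cut their coefficients off for $x>2$, since $u$ vanishes for $x\geq1$. By (\ref{U}) and Lemma \ref{frame}, $K_0-L$, $A$ and $U_1$ then decay exponentially in $|x|$ with all derivatives. The commutator $[\mu,K_0-L]$ has order $-2$, with values in the bounded maps $\cV\to\cV^*$. The operators $[\mu,\xi A+A\xi]$ and $\mu\varphi'A$ map $H^{-1}(\cV)$ to $L^2(\cF)$. All of them gain any power of $\langle x\rangle$. The total contribution of the remaining terms is therefore at most
\[
C\|\langle x\rangle^{-2}u\|_{H^{-1}(\cV)}^2+C\|\langle x\rangle^{-1}u\|_2^2\leq C\|\langle x\rangle^{-1}u\|_2^2+C\mathsf N^2,
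\]
where we summed (\ref{ell2}) over a partition of unity. Altogether,
\[
(\delta-C/r)\|u\|_2^2\leq C\mathsf N\|u\|_2+C\|\langle x\rangle^{-1}u\|_2^2+C\mathsf N^2 .
\]
Outside a fixed compact interval $C\langle x\rangle^{-2}\leq\delta/4$, and on that interval the norm of $u$ is at most $C\mathsf N$. Hence $\|u\|_2\leq C\mathsf N$ for large $r$. Letting $r\to\infty$ ends the proof. \eop

\emph{Proof of Theorem \ref{moments}.} We have $\hat H\subset H^*$, and the evolution conserves $\mathsf N$. For $a\leq1$, $\rho\leq Ca^2$, with $\rho=a^3$ for dust. So Lemma \ref{carl} gives (\ref{mom}). Given any normalized $\psi$, choose a normalized $\psi_1\in D(\hat H)$ within distance $1/4$ of it. By (\ref{mom}) with $\alpha=1$, there is $a_1>0$ such that the part of $\psi_1(t)$ in $a<a_1$ has norm at most $1/4$ for all $t$. The same part of $\psi(t)$ has norm at most $1/2$. Hence $\langle a\rangle_t\geq3a_1/4$. \eop

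\subsection{The probability flux}

We now prove part i) of Theorem \ref{main}. Take a massive clock and $\beta>0$, and suppose that $\psi\in D(H^*)$ solves
\begin{equation}
P\psi=-i\rho\psi .
\label{def}
\end{equation}
We must show that $\psi=0$. By Lemma \ref{carl} and $\rho\geq a^3$,
\begin{equation}
\int\varrho\,\|\psi\|^2dx<\infty,\qquad\varrho=a^{1/8}+a^3 .
\label{weight}
\end{equation}
Let $R$ be a large parameter and $\ell=2\ln R$. Constants may depend on $\psi$, but not on $R$.

The Weyl symbol of $P$ is $p=\xi^2+2\xi A-L+U$. Let $\Op(c)$ be the Weyl quantization of $c(x,\xi)$, with its kernel multiplied by a fixed smooth even function of $x-y$ that is supported in $[-1,1]$ and equals one near zero. Put $\ev{c}=(\psi,\Op(c)\psi)$ and $\{p,c\}=\partial_\xi p\,\partial_xc-\partial_xp\,\partial_\xi c$.

A \emph{scale} is a function $\sigma(x)$ with $|\sigma^{(k)}|\leq C_k\sigma$ and $\sqrt R+a^3\leq C\sigma$, such that $\sigma/(1+a^3)$ is bounded for each $R$. A \emph{symbol of order $k$} on this scale is a real scalar function supported in $\{x\geq-\ell-1,\ |\xi|\leq C\sigma\}$, with $|\partial_x^i\partial_\xi^jc|\leq C_{ij}\sigma^{k-j}$. A symmetric coefficient $Y(x)$ has order $k$ if $\sigma^{-k}Y:\cV_I\to\cV_I^*$ and its derivatives are uniformly bounded on the intervals $I$ in $x\geq-\ell-C$. Here $\cV_I$ is defined with $\sigma(x_I)$. Thus $A$ has order one, while $K$, $A^2$ and $U$ have order two. In this region $a^{1/8}\geq R^{-1/4}/C$, so
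\begin{equation}
\frac{1+a^6}\sigma\leq C\varrho,\qquad\mathsf e_\sigma:=\int_{-\ell-C}^\infty\frac{\|\psi\|^2}\sigma\,dx=O(R^{-1/4}).
\label{err}
\end{equation}

\begin{lemma}\label{calc}
Up to errors $O(\mathsf e_\sigma)$,
\begin{align}
\ev{\{p,c\}}&=2\im(\Op(c)\psi,P\psi)&&\text{if $c$ has order $0$},\label{ca}\\
\ev{cp}&=\re(\Op(c)\psi,P\psi)&&\text{if $c$ has order $-1$},\label{cb}\\
\ev{c_1c_2Y}&=\re(\Op(c_1)\psi,Y\Op(c_2)\psi)&&\text{if the three orders add up to $1$}.\label{cc}
\end{align}
\end{lemma}

\emph{Proof.} Use a partition of unity in $x$ to localize $c$, or $c_1$, in intervals of fixed length. Each piece involves $\psi$ only on a larger interval $I$ of fixed length. There we use the semiclassical Weyl calculus with parameter $1/\sigma(x_I)$, which holds equally for symbols with values in bounded operators between Hilbert spaces \cite{zworski,teufel}. The cutoff in the kernel changes the symbols by $O(\sigma^{-\infty})$.

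Since $c$, $c_1$ and $c_2$ are scalars, the second order term of the Moyal expansion cancels in the commutator, and the first order terms cancel in the symmetrized products. In each case the operator is thus the quantization of the symbol on the left, of size $\sigma$, plus a remainder of size $\sigma^{-1}$. All these symbols take values in the maps $\cV_I\to\cV_I^*$ and decrease rapidly in $\xi/\sigma$. By (\ref{ell1}), (\ref{def}) and $\rho\leq C\sigma$, the main term is $O(\sigma\|\psi\|_I^2)$ and the remainder is $O(\sigma^{-1}\|\psi\|_I^2)$. The sum over the intervals converges absolutely by (\ref{weight}), and this sum defines $\ev{\cdot}$. \eop

Choose a smooth function $f$ with $f=1$ on $(-\infty,1]$, $f=0$ on $[2,\infty)$, and derivative $-f_1^2$, where $f_1\in C_0^\infty(1,2)$ is real. Let $\zeta$ be a translate of a fixed smooth step, with $\zeta=0$ for $x\leq-\ell-1$ and $\zeta=1$ for $x\geq-\ell$. Define
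\begin{equation}
\sigma_+=R(1+Ma^2)^{3/2},\qquad\sigma_-=R(1+Ma^2)^{-3/2}+a^3,\qquad c_R=f(\xi/\sigma_+)\,f(-\xi/\sigma_-).
\end{equation}
The expanding edge $\xi\sim\sigma_+$ recedes faster than graviton creation can increase the momentum. The contracting edge does the same until it reaches $|\xi|\sim a^3$, where the flux is controlled by the norm of $\cH$.

Both $\sigma_\pm$ are scales, $\sigma_-/2\leq\sigma_+\leq CR\sigma_-$, and
\begin{equation}
\pm\frac{\sigma_\pm'}{\sigma_\pm}=3\epsilon-d_\pm,\qquad d_+=0,\qquad0\leq d_-=\frac{3(1+\epsilon)a^3}{\sigma_-}\leq C\epsilon .
\label{d}
\end{equation}
A dyadic partition in $\xi/\sigma_-$ writes $\zeta^2c_R$ as a finite sum of symbols of order zero on the scales $2^k\sigma_-$, $k\geq0$, with uniform bounds. The errors in (\ref{ca}) form a geometric series, so (\ref{ca}) holds for $\zeta^2c_R$ with error $O(R^{-1/4})$.

The symbols $\zeta^2c_R$ are uniformly bounded in the standard class $S^0_{1,0}$. Since the kernels are supported in $|x-y|\leq1$, the operators $\Op(\zeta^2c_R)$ are uniformly bounded on $\cH$. They tend to the identity on smooth compactly supported functions, and hence strongly. From (\ref{def}) we conclude that
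\begin{equation}
\lim_{R\to\infty}\ev{\{p,\zeta^2c_R\}}=-2\|\psi\|_\cH^2 .
\label{limit}
\end{equation}
It remains to show that this limit is nonnegative.

Put $w=(\zeta^2)'$ and $\chi_\pm=\zeta\sigma_\pm^{-1/2}f_1(\pm\xi/\sigma_\pm)$. Direct differentiation gives
\begin{equation}
\{p,\zeta^2c_R\}=2(\xi+A)wc_R+\sum_\pm\chi_\pm^2\big[(3\epsilon-d_\pm)\,\xi\,\partial_\xi p\pm\partial_xp\big].
\label{bracket}
\end{equation}

Consider one term of the sum, and omit the subscript $\pm$. By (\ref{cb}) and (\ref{def}), $\ev{\epsilon\chi^2p}\to0$. We may therefore subtract $\frac{11}2\epsilon p$ inside the square bracket. Let
\[
v=\Op(\chi)\psi,\qquad v_1=\Op(\xi\chi)\psi,\qquad y=v_1+Av .
\]
We apply (\ref{cc}) to each power of $\xi$. Up to $o(1)$, the term contributes the integral over $x$ of
\begin{equation}
\frac\epsilon2\|y\|^2+\Big\langle v,\Big(\frac{11}2\epsilon K\mp K'\Big)v\Big\rangle-\re\langle y,\,6\epsilon Av\mp2A'v+2d\,v_1\rangle+\Big(\pm U'-\frac{11}2\epsilon U\Big)\|v\|^2 .
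\label{integrand}
\end{equation}
By (\ref{K}), the second term is at least $\frac\epsilon4\langle v,Kv\rangle$. By (\ref{A}) with small $\delta$, the modulus of the third term is at most
\[
\frac\epsilon2\|y\|^2+\frac\epsilon4\langle v,Kv\rangle+C(1+a^6)\|v\|^2+C\frac{d^2}\epsilon\|v_1\|^2 .
\]
By (\ref{U}), the last term is bounded by $C(1+a^6)\|v\|^2$. Now $d^2/\epsilon\leq Ca^3/\sigma$ by (\ref{d}). Using (\ref{err}), we see that (\ref{integrand}) is at least
\[
-C\varrho\,\big(\sigma\|v\|^2+\sigma^{-1}\|v_1\|^2\big).
\]
The operators $\sigma^{1/2}\Op(\chi)$ and $\sigma^{-1/2}\Op(\xi\chi)$ are uniformly bounded on $L^2(\varrho\,dx;\cF)$, by Schur's test. They tend strongly to zero, since their symbols vanish for $|\xi|\leq\sqrt R/C$. By (\ref{weight}), the integral of this lower bound tends to zero. The sum in (\ref{bracket}) thus contributes at least $-o(1)$.

\subsection{Reflection at the singularity}

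The first term of (\ref{bracket}) gives the flux $\Phi=\ev{2(\xi+A)wc_R}$ near $x=-\ell$. We show that $\Phi\to0$, by trading the cutoff in momentum for a cutoff in graviton energy.

Take a cutoff $\tilde w$ equal to one within distance two of the support of $w$, and an interval $I$ of fixed length containing its support. On $I$ we have $a^2\leq CR^{-4}$, and $\|\psi\|_I^2\leq CR^{1/4}$ by (\ref{weight}). Hence $\sigma_\pm/R=1+O(R^{-4})$ with all derivatives, and $R^4A$ has order one there. Put $F(z)=f(\sqrt z)$. The estimates in the proof of Lemma \ref{calc} give
\begin{equation}
\Phi=2\re\big(w\psi,\ \xi F(\xi^2/R^2)\,\tilde w\psi\big)+O(R^{-3/4}).
\label{Phi1}
\end{equation}

Write (\ref{def}) as
\begin{equation}
(\xi^2-K_0+U)\psi=\phi_0+\xi\phi_1,\qquad\phi_0=(L-K_0-iA'-i\rho)\psi,\qquad\phi_1=-2A\psi .
\label{left}
\end{equation}
For $x\leq0$, Lemma \ref{frame} implies
\begin{equation}
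\|(1+K_0)^{-1}\phi_0\|+\|(1+K_0)^{-1/2}\phi_1\|\leq Ca^2\|\psi\| .
\label{source}
\end{equation}
For $k\geq0$ define the smooth function
\[
\mu_R(\xi,k)=\xi\,\frac{F(\xi^2/R^2)-F(k/R^2)}{\xi^2-k}.
\]
It vanishes when both $\xi^2$ and $k$ exceed $4R^2$. Both $\mu_R$ and $\partial_\xi(\xi\mu_R)$ are bounded by $C|\xi|/(R^2+\xi^2+k)$. Consequently
\begin{equation}
|\mu_R|+|\partial_\xi(\xi\mu_R)|\leq C/R,\qquad|\mu_R|\,\big(1+k+|\xi|\sqrt{1+k}\big)\leq CR .
\label{mu}
\end{equation}
Apply $w\,\mu_R(\xi,K_0)$ to the identity
\[
(\xi^2-K_0)\tilde w\psi=\tilde w(\phi_0+\xi\phi_1)+(\tilde w''-U\tilde w)\psi-2i\xi\tilde w'\psi .
\]
By (\ref{source}) and (\ref{mu}), the first term gives $O(R^{-3})\|\psi\|_I$ in $L^2$ norm, and the second gives $O(\ell/R)\|\psi\|_I$. In the third term $w\tilde w'=0$, so $w\,\xi\mu_R$ can be replaced by the commutator $[w,\xi\mu_R]$. By Fourier expansion of $w$, its norm is at most $C\sup|\partial_\xi(\xi\mu_R)|\leq C/R$.

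We can therefore replace $F(\xi^2/R^2)$ by $F_R=F(K_0/R^2)$ in (\ref{Phi1}). Let $Q$ be the spectral projection on $K_0\leq4R^2$, which has finite rank, and let $u=Q\psi$. Then
\begin{equation}
\Phi=2\int w\,\im\langle F_Ru,u'\rangle\,dx+O(\ell R^{-3/4}).
\label{Phi2}
\end{equation}

For $x\leq0$ the function $u$ solves the finite system
\begin{equation}
-u''+(U-K_0)u=Q\phi_0-i(Q\phi_1)',\qquad\|Q\phi_0\|\leq CR^2a^2\|\psi\|,\quad\|Q\phi_1\|\leq CRa^2\|\psi\| .
\label{finite}
\end{equation}
This bounds the derivative of $u'-iQ\phi_1$. It follows that $\|u'\|_J\leq C(R^2+|x_J|)\|\psi\|_J$ on every unit interval $J$ in $x\leq0$.

Since $\nu>0$, we have $U-K_0\geq1$ on the range of $Q$ on some half-line $x<x_1$, which may depend on $R$. There $Q\phi_0$ and $Q\phi_1$ are square integrable. The Lax-Milgram theorem thus provides a solution of (\ref{finite}) of finite energy, meaning that $\int(\|u'\|^2+|x|\|u\|^2)dx$ converges at $-\infty$. Its difference from $u$ solves the homogeneous system, which is diagonal. Each component of the difference either has finite energy or grows at least like $e^{|x|}$, and (\ref{weight}) excludes such growth. Hence $u$ itself has finite energy.

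We may now pair (\ref{finite}) with $(1-\zeta^2)F_Ru$ and integrate by parts, with no boundary term at $-\infty$. The imaginary part of the left side is $-\int w\im\langle F_Ru,u'\rangle dx$. The right side is bounded by
\[
C\int_{-\infty}^{-\ell}a^2R\,(R^2+|x|)\,\|\psi\|^2dx\leq CR^3\sup_{x\leq-\ell}\big(|x|\,a^{15/8}\big)\int\varrho\,\|\psi\|^2dx=O(\ell R^{-3/4}).
\]
By (\ref{Phi2}), $\Phi\to0$. The limit (\ref{limit}) is therefore nonnegative, and $\psi=0$. This completes the proof of Theorem \ref{main}. \eop

\section{Concluding Remarks}

A single tensor mode invalidates the criterion (\ref{PS}) of Pitelli and Saa. Their conclusion nevertheless holds in the presence of the whole graviton field, under the necessary and sufficient condition $\beta>0$. This condition involves only the six-derivative couplings in the graviton frequencies. It is insensitive to the value of $\lambda>1/3$ and to the renormalized background potential, whose inverse-square term may even be attractive. As in the homogeneous model, detailed balance must be abandoned. No truncation to finitely many modes can detect the effect.

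The theorems concern the model (\ref{H}), for which we used no adiabatic or semiclassical approximation. The model itself is a truncation of HL gravity. Like those of \cite{mmn,mmm}, it omits the scalar graviton and the interactions among tensor modes. The former would contribute to the anomaly. The latter would matter at large amplitudes and would make the couplings in (\ref{omega}) run \cite{bks}. We make no claim about these effects. For exactly massless radiation we have settled the endpoint $a=0$, but not the endpoint $a=\infty$. Our result suggests that, in the complete theory, the need for a boundary condition at the big bang is governed by the ultraviolet running of the couplings.

\begin{thebibliography}{99}
\bibitem{horava} P. Ho\v rava, Phys. Rev. D {\bf 79}, 084008 (2009).
\bibitem{svw} T. P. Sotiriou, M. Visser and S. Weinfurtner, JHEP {\bf 10}, 033 (2009).
\bibitem{bz} O. Bertolami and C. A. D. Zarro, \emph{Ho\v rava-Lifshitz quantum cosmology}, arXiv:1106.0126.
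\bibitem{ps} J. P. M. Pitelli and A. Saa, \emph{Quantum singularities in Ho\v rava-Lifshitz cosmology}, arXiv:1204.4924.
\bibitem{mmn} H. Matsui, S. Mukohyama and A. Naruko, \emph{DeWitt boundary condition is consistent in Ho\v rava-Lifshitz quantum gravity}, arXiv:2111.00665.
\bibitem{mmm} P. Martens, H. Matsui and S. Mukohyama, \emph{DeWitt wave function in Ho\v rava-Lifshitz cosmology with tensor perturbation}, JCAP {\bf 11}, 031 (2022), arXiv:2205.11746.
\bibitem{mm} V. Mondal and S. Mukohyama, \emph{Anisotropic quantum universe in Ho\v rava-Lifshitz gravity}, arXiv:2505.16266.
\bibitem{gt} S. Gryb and K. P. Y. Th\'ebault, Class. Quantum Grav. {\bf 36}, 035009 (2019).
\bibitem{gm} S. Gielen and L. Men\'endez-Pidal, \emph{Singularity resolution depends on the clock}, arXiv:2005.05357.
\bibitem{amt} I. Adam, I. V. Melnikov and S. Theisen, JHEP {\bf 09}, 130 (2009).
\bibitem{bks} A. O. Barvinsky, A. V. Kurov and S. M. Sibiryakov, \emph{Beta functions of (3+1)-dimensional projectable Ho\v rava gravity}, arXiv:2110.14688.
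\bibitem{fhh} M. V. Fischetti, J. B. Hartle and B. L. Hu, Phys. Rev. D {\bf 20}, 1757 (1979).
\bibitem{vasy} A. Vasy, \emph{Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces}, arXiv:1712.09650.
\bibitem{nt} S. Nakamura and K. Taira, \emph{Essential self-adjointness of real principal type operators}, arXiv:1912.05711.
\bibitem{hm} G. T. Horowitz and D. Marolf, Phys. Rev. D {\bf 52}, 5670 (1995).
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics II} (Academic Press, New York, 1975), Sec. X.1 and its Appendix.
\bibitem{hh} J. J. Halliwell and S. W. Hawking, Phys. Rev. D {\bf 31}, 1777 (1985).
\bibitem{schutz} B. F. Schutz, Phys. Rev. D {\bf 2}, 2762 (1970); {\bf 4}, 3559 (1971).
\bibitem{shale} D. Shale, Trans. Amer. Math. Soc. {\bf 103}, 149 (1962).
\bibitem{st} S. Schander and T. Thiemann, \emph{Quantum cosmological backreactions I}, arXiv:1906.08166.
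\bibitem{zworski} M. Zworski, \emph{Semiclassical Analysis} (AMS, Providence, 2012), Chap. 4.
\bibitem{teufel} S. Teufel, \emph{Adiabatic Perturbation Theory in Quantum Dynamics}, Lecture Notes in Mathematics 1821 (Springer, Berlin, 2003), Appendix A.
\end{thebibliography}

\end{document}
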